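# Frequency Doubling and Loss of Synchrony for Turing Patterns on Growing Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crampin, Gaffney and Maini predicted in 1999 that a Turing pattern on an exponentially growing domain can double its number of stripes in an endless self-similar cascade. We determine what happens, for all time, in the saturated Gierer–Meinhardt system with local or nonlocal diffusion, in a singularly perturbed regime. Every stripe persists forever, and every gap is divided by exactly one new stripe when it reaches a critical length. Equally spaced stripes therefore undergo many rounds of frequency doubling. The cascade, however, is transient. Even without noise, the phases of the divisions spread according to a drift–diffusion law with an explicit coefficient. The stripe density eventually becomes almost constant, and the gap lengths approach an inverse-square distribution. We also show that, for arbitrary kinetics, exact self-similarity forces the solution to be spatially constant.

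## 1. Introduction

Many biological patterns keep their spacing while the tissue that carries them grows. The angelfish *Pomacanthus* inserts new stripes between the old ones [12], and insertion of new activator peaks is a classical feature of the Gierer–Meinhardt model [9, 18]. Crampin, Gaffney and Maini [4] found numerically that, under exponential growth, the number of peaks doubles whenever the domain does. They explained this by a scaling argument: if the pattern once becomes an exact double copy of an earlier pattern, it must go on doubling forever. This *frequency doubling* became a standard answer to the objection that Turing patterns are not robust.

The transitions have since been studied by asymptotic analysis, reduced models and numerical continuation; see [5, 11, 19] and the recent works [8, 22]. Failures of doubling have been linked to very slow growth, to instabilities of the splitting process and to noise [2, 19, 21]. Linear instability of homogeneous states on evolving domains is treated in [17, 20]. Rigorous global dynamics on unboundedly growing domains were obtained for cooperative systems by Lam, Zhao and Zhu [13] with local diffusion, and by Lin, Ye and Zhao [14] with nonlocal diffusion; see also [23]. In those systems the solution becomes homogeneous away from the boundary. To our knowledge, repeated frequency doubling has not been proved for any activator–inhibitor system, and its ultimate fate has not been determined.

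We address both questions in the framework of [4, 14]. Let $\Omega_t=e^{rt}\Omega_0$ be a growing circle, so that functions on $\Omega_t$ are periodic functions of $x\in\mathbb R$. Even solutions correspond to an interval with reflecting ends. We consider

$$
\begin{cases}
\varepsilon\,\big(u_t+(rxu)_x\big)=\varepsilon^2\gamma^2\mathcal L_\xi u+f(u,v),\\[1mm]
\tau\,\big(v_t+(rxv)_x\big)=\mathcal L_\xi v-v+\gamma^{-1}u^2,
\end{cases}
\qquad f(u,v)=\sigma-u+\frac{u^2}{v(1+u^2)},\quad \sigma=\gamma^4 .
\tag{1.1}
$$

Here $\mathcal L_0=\partial_x^2$, and $\mathcal L_\xi w=\xi^{-2}\int J(z)[w(x-\xi z)-w(x)]\,dz$ for $\xi>0$. In the variables $(u,v)/\gamma$, this is the Gierer–Meinhardt system with saturation $\gamma^2$ and basal production $\gamma^3$. In the regime below, its homogeneous state is stable for the kinetics and is destabilized by diffusion. Set

$$
T=\frac{\ln 2}{r},\qquad L=2\ln\frac1\sigma ,
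$$

and let $N(t)$ be the number of stripes. Our results concern three aspects of the dynamics.

- *Perpetual insertion* (Theorem 5.3). No stripe disappears. Each gap receives exactly one new stripe, near its midpoint, when its length is $L+O(1)$.

- *Frequency doubling* (Theorem 6.1). If the initial stripes are equally spaced, all gaps divide almost simultaneously for a number of rounds at least proportional to $L$.

- *Loss of synchrony* (Theorem 6.2 and Corollary 6.3). The logarithms of the gap lengths diffuse modulo $\ln2$ with an explicit coefficient $\kappa/L^2$. For $t\gg L^2$, the density $N(t)/|\Omega_t|$ stays close to $1/(L\ln 2)$. In a synchronized cascade it would oscillate by a factor of two forever.

The breakdown has a simple cause. An older stripe is slightly wider than a younger one and releases more inhibitor. Each new stripe is therefore displaced towards its younger neighbour, and these displacements accumulate as in Kakutani's splitting procedure [10].

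System (1.1) has no comparison principle, and the number of stripes is unbounded. A finite-time singular limit, such as that of [3], would not suffice. We must show that every nucleation creates exactly one stripe and that errors do not build up over infinitely many generations. The first point follows from an estimate on the local production of inhibitor. For the second, we prove that thick transition layers become thin again, adapting an idea of Zlatoš [24].

Our standing assumptions are as follows.

**(J)** $J$ is continuous, nonnegative and compactly supported, with $J(0)>0$, $\int J=1$, $\int zJ=0$ and $\int z^2J=2$.

**(I)** There are points $y_j\in\Omega_0$ with consecutive distances in $[0.3L,0.6L]$. The initial data have Lipschitz constants at most $1/\varepsilon$, and $\sigma/2\le u_0\le3$, $\sigma\le v_0\le1$. Moreover, $u_0\ge2$ within distance $\gamma^2$ of $\{y_j\}$, and $u_0\le3\sigma/2$ at distance at least $\gamma^{3/2}$ from $\{y_j\}$.

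**(P)** A rate $r\in(0,r_0)$ and an accuracy $\delta\in(0,1)$ are given, where $r_0$ is the absolute constant of Lemma 2.3. Then $\gamma,\varepsilon,\tau>0$ and $\xi\ge0$ are chosen in this order, each sufficiently small in terms of the preceding numbers and $J$.

The smallness thresholds do not depend on time, on $|\Omega_0|$ or on the initial data. The kernel need not be symmetric. Apart from Proposition 2.1, the results are specific to this one-dimensional regime; we do not claim that synchrony is lost for all kinetics.

Section 2 rules out exact self-similarity and reduces (1.1) to a scalar nonlocal equation. Section 3 gives local estimates for that equation. Section 4 follows one stripe through its whole life, and Section 5 describes the insertion of new stripes. Section 6 derives frequency doubling and its decay.

## 2. Activator–inhibitor model: a reduction

Write $\mathcal D=\partial_t+rx\partial_x$. A *material line* is a curve $x=e^{rt}y$. The *relative velocity* of a curve $x(t)$ is $\dot x-rx$.

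### 2.1. Exact self-similarity

In the coordinate $y$, a general reaction–diffusion system on $\Omega_t$ reads

$$
U_t=e^{-2rt}DU_{yy}+F(U),\qquad y\in\Omega_0, \tag{2.1}
$$

where $D$ is a positive diagonal matrix and $F$ is locally Lipschitz. After even reflection, the matching condition of [4] is the hypothesis of the next statement.

**Proposition 2.1.** *Let $U$ be a bounded solution of (2.1) for $t\ge t_0$, and suppose that $U(t_0+T,y)=U(t_0,2y+y_0)$ for some $y_0$ and all $y$. Then $U$ is independent of $y$.*

*Proof.* The functions $U(t+T,y)$ and $U(t,2y+y_0)$ solve the same equation, so they agree for $t\ge t_0$. Hence $U(t_0+nT,\cdot)$ has period $p_n=2^{-n}|\Omega_0|$. The difference $W=U(t,y+p_n)-U(t,y)$ satisfies $|W_t-e^{-2rt}DW_{yy}|\le C|W|$ and vanishes at time $t_0+nT$. By backward uniqueness for such inequalities [15], it vanishes at $t_0$. Since $p_n\to0$, $U(t_0,\cdot)$ is constant. ∎

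The same proof applies to nonlocal diffusion, where the equation is an ordinary differential equation in a Banach space. Thus a nontrivial cascade is at best approximately self-similar, and its fate depends on whether the defects accumulate.

### 2.2. Elimination of the inhibitor

Let $G(x)=\frac12e^{-|x|}$. We shall study classical solutions of

$$
\varepsilon\mathcal Du=\varepsilon^2\gamma^2u_{xx}+f(u,v)+E,\qquad v=\gamma^{-1}G*u^2,\qquad \tfrac\sigma2\le u\le2\sigma^{-2},\qquad |E|\le\sqrt\varepsilon .
\tag{2.2}
$$

For $k=G$ or $k\in C_c^\infty$, the first equation gives

$$
\varepsilon\mathcal D(k*u^2)=2k*\big(uf+uE-\varepsilon^2\gamma^2u_x^2\big)+\varepsilon^2\gamma^2k''*u^2+\varepsilon r\,(xk)'*u^2 .
\tag{2.3}
$$

**Lemma 2.2.** *The solution of (1.1) is global. For $t\ge\sqrt\tau$ it is uniformly within $\varepsilon$ of a solution $(\tilde u,\tilde v)$ of (2.2), and $|\tilde u(\sqrt\tau,e^{r\sqrt\tau}y)-u_0(y)|\le\varepsilon$.*

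*Proof.* The reaction terms, including dilution, point into the rectangle $[\sigma/2,2\sigma^{-2}]\times[\sigma^2,4\gamma^{-1}\sigma^{-4}]$. This rectangle is therefore invariant.

Next we bound the gradients. Over a time $\theta\le1$, the propagator $P_\theta$ of $\mathcal Dw=d\mathcal L_\xi w$ is a dilation followed by convolution with a probability measure. It does not increase Lipschitz constants, and

$$
\|(P_\theta w)_x\|_\infty\le Ce^{-\theta/(C\xi^2)}\|w_x\|_\infty+C\theta^{-1/2}\|w\|_\infty,\qquad C=C(d,J).
$$

For $\xi=0$ this is the heat kernel estimate, without the first term. For $\xi>0$ the measure is the law of a Poisson sum of jumps, and $J$ dominates a multiple of a centred uniform density. Outside an event of probability $Ce^{-\theta/(C\xi^2)}$, the sum thus contains $n\ge\max\{1,\theta/(C\xi^2)\}$ independent centred uniform variables of width comparable to $\xi$. Their sum has a symmetric unimodal density bounded by $C/(\xi\sqrt n)$. The derivative of this density has total mass at most $C\theta^{-1/2}$, which proves the estimate.

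Let $M$ be the supremum of $\|u_x\|_\infty+\|v_x\|_\infty$ over an interval $[0,t_1]$. Duhamel's formula on time intervals of length at most one gives

$$
M\le C(\gamma,\varepsilon,\tau)(1+\xi^2M),\qquad \|u_x\|_\infty\le C(\gamma,\varepsilon)(1+\xi^2M).
$$

For small $\xi$ we obtain $M\le C(\gamma,\varepsilon,\tau)$ and $\|u_x\|_\infty\le C(\gamma,\varepsilon)$, uniformly in time.

If $\xi>0$, mollify $(u,v)$ in $x$ at scale $\xi^{1/4}$. By Taylor's formula, (J) and the gradient bound, the result $(\tilde u,\hat v)$ is within $O(\xi^{1/4})$ of $(u,v)$ and solves the local system up to errors $O(\xi^{1/4})$. We make these errors smaller than $\tau$. If $\xi=0$, take $(\tilde u,\hat v)=(u,v)$.

Put $\tilde v=\gamma^{-1}G*\tilde u^2$. The computation (2.3) gives $|\mathcal D\tilde v|\le C(\gamma,\varepsilon)$. Hence $w=\hat v-\tilde v$ satisfies $\tau\mathcal Dw=w_{xx}-w+O(\tau)$, and $|w|\le C(\gamma,\varepsilon)(e^{-t/\tau}+\tau)$. This yields (2.2) for $t\ge\sqrt\tau$, with the dilution term included in $E$. The last assertion follows from Duhamel's formula for $\tilde u$ on $[0,\sqrt\tau]$. ∎

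### 2.3. Front speeds and the width equation

We recall the results of Fife and McLeod [7] for $U_s=U_{zz}+F(U)$. Let $F$ be smooth, with exactly three zeros $p_-<p_0<p_+$, all simple, and $F'(p_\pm)<0$.

**(FM1)** There is a decreasing front $\phi(z-cs)$ from $p_+$ to $p_-$, unique up to translation, and $c$ has the sign of $\int_{p_-}^{p_+}F$. A bounded solution whose initial data satisfy $\liminf_{z\to-\infty}U>p_0>\limsup_{z\to+\infty}U$ converges uniformly to a translate of the front.

**(FM2)** Let $c>0$ and $p>p_0$. If bounded initial data exceed $p$ on a sufficiently long interval, then $U\to p_+$ uniformly on $|z|\le c's$ for every $c'<c$. The symmetric statement holds if $c<0$.

The speed depends smoothly on a parameter $q$ in $F$. Differentiating the front equation and testing with $e^{cz}\phi'$ gives the standard formula

$$
\partial_qc\int e^{cz}\phi'^2\,dz=-\int e^{cz}\phi'\,\partial_qF(\phi)\,dz. \tag{2.4}
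$$

Let $f_0=f-\sigma$. For $0<q<\frac12$, the zeros of $f_0(\cdot,q)$ are $0<1/h(q)<h(q)$, where $h/(1+h^2)=q$ and $h>1$. Let $c(q)$ be the corresponding speed. For $m>0$ define $H(m)>0$ and $A(m)$ by

$$
mH(1+H^2)=2,\qquad A=\tfrac12mH^2=\frac H{1+H^2}.
$$

Then $H'<0$. On $(0,1)$ we have $A'>0$, $A<\frac12$ and $h(A)=H$. A stripe of width $\gamma m$ will carry the levels $u\approx H(m)$ and $v\approx A(m)$. This leads to the *width equation*

$$
\dot m=\Psi(m):=rm+2c(A(m)),\qquad m(0^+)=0. \tag{2.5}
$$

**Lemma 2.3.** (1) *We have $c'<0$ and $c(\frac14)>0$. As $q\to0$, $c(q)\asymp q^{-1/2}$ and $-qc'(q)/c(q)\to\frac12$.*

(2) *There is $r_0\in(0,\frac1{36})$ such that, for $r<r_0$, (2.5) has a unique positive solution $m(\theta)$. It increases strictly to a limit $m_*<1$ with $\Psi'(m_*)<0$, and $m(\theta)\asymp\theta^{6/7}$ near $0$. The function*

$$
\alpha(\theta):=A(m(\theta))
$$

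*satisfies $c(\alpha(\theta))<0$ for $\theta\ge1/(4r)$.*

*Proof.* (1) Formula (2.4) gives $c'<0$. Also $h(\frac14)>2$ and $\int_0^2f_0(u,\frac14)\,du=6-4\arctan2>0$, so $c(\frac14)>0$.

The number $\hat c=\sqrt q\,c(q)$ is the speed for $u^2/(1+u^2)-qu$. For $q\le\frac14$, (2.4) gives $\hat c'=-X/Y$, where

$$
X=\int e^{\hat cz}\phi|\phi'|=\frac{\hat c}2\int e^{\hat cz}\phi^2,\qquad Y=\int e^{\hat cz}\phi'^2 .
$$

By the Cauchy–Schwarz inequality, $-2/\hat c\le\hat c'<0$. Hence $\hat c$, $1/\hat c$ and $\hat c'$ are bounded on $(0,\frac14]$.

(2) Since $\int_0^1f_0(u,\frac12)\,du<0$, the function $c\circ A$ has a simple zero in $(0,1)$. For small $r$, the first zero $m_*$ of $\Psi$ is close to it and simple. Moreover $\Psi(m)\ge k(m_*-m)$ on $(0,m_*)$, with $k>0$ independent of $r$, and $\Psi(m)\asymp m^{-1/6}$ near $0$. Separation of variables gives the solution, and $m_*-m(\theta)\le e^{-k\theta}$. Finally, $c(\alpha(\theta))\le-rm_*/2+Ce^{-k\theta}<0$ for $\theta\ge1/(4r)$ and small $r$. ∎

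## 3. Local estimates for the reduced equation

Until Theorem 5.3, $(u,v)$ denotes the solution of (2.2) given by Lemma 2.2. Constants in $C$, $O(\cdot)$ and $\asymp$ are independent of $\gamma$ and $\varepsilon$. A quantity is $o_\varepsilon(1)$ if it tends to zero as $\varepsilon\to0$ with $\gamma$ fixed; it may thus be assumed smaller than any given power of $\gamma$. It is $o(1)$ if it tends to zero as $\gamma\to0$, with $\varepsilon$ small in terms of $\gamma$. All estimates are uniform in space, time and the solution.

The formula for $v$ implies

$$
|v_x|\le v,\qquad v\ge\sigma^2/(4\gamma). \tag{3.1}
$$

Around a point $(t_0,x_0)$, introduce the *fast variables*

$$
s=\frac{t-t_0}\varepsilon,\qquad z=\frac{e^{-r(t-t_0)}x-x_0}{\varepsilon\gamma}.
$$

Then $u_s=e^{-2r\varepsilon s}u_{zz}+f(u,v)+E$. By (3.1), $v(s,z)=v(s,0)+o_\varepsilon(1)$ on bounded sets.

Standard parabolic estimates therefore give the following *localization principle*. Over a bounded fast time, and up to any prescribed error, $u$ obeys the comparison principle for $U_s=U_{zz}+f(U,v(s,0))$ on the line. The initial ordering is needed only on a window whose length is independent of $\varepsilon$.

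### 3.1. Motion of intervals and production of inhibitor

A point is *active* if $u\ge1$ there, and *resting* if $u\le2\sigma$. Put $q_0=4\sigma(1+\gamma^3)$. Then

$$
f(1,q)>0\quad(q\le\tfrac12),\qquad f(2\sigma,q)\le-\tfrac12\sigma\gamma^3\quad(q\ge q_0). \tag{3.2}
$$

For $q$ in a compact subset of $(0,\frac12)$ and small $\gamma$, $f(\cdot,q)$ is bistable, with speed $c_\sigma(q)=c(q)+o(1)$.

**Lemma 3.1.** *Let each end of an interval $I(t)$, $t_1\le t\le t_2$, move with constant outward relative velocity $\gamma\nu$. Here $\nu\in\mathbb R$ may depend on the end. There is $R$, independent of $\varepsilon$, such that if $|I(t)|\ge R\varepsilon$, the following hold at distance at least $R\varepsilon$ from the ends.*

(1) *If $I(t_1)$ is active, $v\le q<\frac12$ on $I(t)$, and $\nu<c(q)$, then $I(t)$ is active.*

(2) *Suppose that $I(t_1)$ is resting and $v\ge q_0$ on $I(t)$. Suppose that at each end $v\ge q\ge q_0$, where $-\nu\ge3q^{-1/2}$ or $-\nu>c_\sigma(q)$. Then $I(t)$ is resting.*

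*Proof.* (1) Let $U$ solve $U_s=U_{zz}+f_0(U,q)$ with data $\mathbf 1_{z\le0}$. By (FM1), there is $S$ such that $U(S,z)\ge(1+h(q))/2$ for $z\le\nu S+1$. By localization there is $R'$ with the following property: if $[z-R',z]\subset I$ is active, then the points within distance $1$ of $z+\nu S$ are active a fast time $S$ later. The mirror statement also holds. Applying these to all subintervals of length $R'$ shows inductively that $I(t_1+n\varepsilon S)$ is active.

At intermediate times, localization gives $u\ge1-\eta$ far from the ends, with $\eta$ as small as we wish. By (3.2), $1-\eta(z-z_1)^2/R_1^2$ is a subsolution on $|z-z_1|\le R_1$ for large $R_1$. This improves the bound to $u\ge1$.

(2) Argue in the same way, with data $2\sigma$ for $z\le0$ and $2\sigma^{-2}$ for $z>0$. We need the solution of $U_s=U_{zz}+f(U,q)$ to be eventually smaller than a constant below $2\sigma$ on $z\le\nu s+1$. If $-\nu>c_\sigma(q)$, this follows from (FM1). Otherwise, since $\partial_uf\le1/q$, use the supersolution $p(s)+2\sigma^{-2}\exp(q^{-1/2}z+2s/q)$, where $p'=f(p,q)$ and $p(0)=2\sigma$. ∎

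We also use this lemma for variable velocities, by dividing time into short intervals whose length is independent of $\varepsilon$.

Fix an even $\varphi\in C_c^\infty(-1,1)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-\frac12,\frac12]$. For a material line $x_0(t)$, define the *local production*

$$
Q(t)=\frac1{2\gamma}\int\varphi(x-x_0(t))\,u^2\,dx .
$$

By (2.3),

$$
\varepsilon Q'=\frac1\gamma\int\varphi\,\big(uf-\varepsilon^2\gamma^2u_x^2\big)\,dx+o_\varepsilon(1). \tag{3.3}
$$

**Lemma 3.2.** *Let $\gamma\le b\le2/\gamma$. Suppose that the non-resting points within distance $1$ of $x_0(t)$ have measure at most $\gamma b$. Then $\varepsilon Q'\le-Q$ whenever $Q\ge10b^{1/3}$. Consequently, $v\le C\gamma^{-1/3}$ everywhere.*

*Proof.* We have $v\ge e^{-2}Q$ on the support of the cutoff. At non-resting points use $uf\le-u^2+u(\sigma+1/v)$. At resting points, (3.1) gives $uf\le-u^2+C\gamma\sigma$. By (3.3) and the Cauchy–Schwarz inequality,

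$$
\varepsilon Q'\le-2Q+\sqrt{2bQ}\,(\sigma+e^2/Q)+C\sigma .
$$

If $Q\ge10b^{1/3}$, each of the three positive terms is at most $Q/3$. The hypothesis always holds with $b=2/\gamma$, and initially $Q\le C\gamma^{1/2}$. Thus $Q\le C\gamma^{-1/3}$ on all material lines, which bounds $v$. ∎

### 3.2. Width of transition layers

The next lemma repairs the errors made during a nucleation. As in [24], the idea is that a level set lying far from the invading state moves strictly more slowly than that state does.

**Lemma 3.3.** *Let $c(q)<0$, $F=f_0(\cdot,q)$ and $h=h(q)$. There are $\eta,M>0$ with the following property. Suppose that*

$$
0\le U\le h+\eta,\qquad |U_s-U_{zz}-F(U)|\le\eta\qquad\text{on }[-1,s_*]\times\mathbb R .
$$

*Suppose also that $U(0,z)\ge h-\eta$ for $z\le0$ and $U(0,z)\le\eta$ for $z\ge W$, where $W\ge1$ and $s_*\ge MW$. Then, for some $Z$,*

$$
U(s_*,z)\ge1\quad(z\le Z),\qquad U(s_*,z)\le\frac1{2h}\quad(z\ge Z+M).
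$$

*Proof.* Consider exact solutions on $s>-1$ with $0\le U\le h$ and $U(0,0)\le\vartheta$. By compactness and the strong maximum principle, $U(0,\cdot)\to0$ locally uniformly as $\vartheta\to0$. By (FM2), we can therefore fix $\vartheta<1/(2h)$ so that these solutions tend to zero on $|z|\le ks$ for each $k<|c(q)|$, uniformly over the family.

Add to $F$ a small nonnegative bump supported in $(0,\vartheta)$. The resulting bistable function $\tilde F$ has speed $\tilde c>c(q)$, by (2.4). Fix

$$
\max\{0,-\tilde c\}<k_2<k_1<|c(q)| .
$$

There is $S$ such that, for small $\eta$ and $s\ge0$,

$$
U(s,z)\le\vartheta\ \Longrightarrow\ U(s',z')\le\vartheta\quad\text{whenever } s+S\le s'\le s_*,\ |z'-z|\le k_1(s'-s). \tag{3.4}
$$

For $s'-s\in[S,2S]$ this follows by compactness as $\eta\to0$. The general case follows by iteration.

For a small fixed $\eta_1>0$, the front $\phi$ of $\tilde F-\eta_1$ has speed greater than $-k_2$, and its limits satisfy $1<\phi(-\infty)<h$ and $\phi(+\infty)<0$. Normalize $\phi(0)=0$, and take $\eta\le\min\{\eta_1,\vartheta,h-\phi(-\infty)\}$.

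Let $X(s)=\inf\{z:U(s,z)\le\vartheta\}$. Comparison with the front of $F-\eta_1$ gives $X(s)\ge-C(1+s)$. Fix $s\ge\bar s:=S+W/(k_1-k_2)$. By (3.4), $U>\vartheta$ in the region

$$
0\le s'\le s-S,\qquad z\le X(s)+k_2(s-s').
$$

So $U$ is a supersolution for $\tilde F-\eta_1$ there. By (3.4) again, $X(s)+k_2s\le W-(k_1-k_2)s\le0$. Hence the subsolution $\phi(z-X(s)-k_2(s-s'))$ lies below $U$ on the parabolic boundary of the region, and thus throughout it.

Continue from time $s-S$ for a further time $2S$, comparing with the equation for $F-\eta_1$. We find a constant $M_1$ such that $U\ge1$ on $z\le X(s)-M_1$ during $[s-S,s+S]\cap[0,s_*]$. In particular,

$$
X(s)-M_1\le X(s+S)\le X(s)\qquad(\bar s\le s\le s_*-S).
$$

Put $s_n=s_*-nS$, and define $n_1$ by $s_{n_1}\in[\bar s,\bar s+S)$. By (3.4), $U(s_*,\cdot)\le\vartheta$ on $[W,\infty)$ and on each interval $[X(s_n),X(s_n)+k_1nS]$ with $1\le n\le n_1$. For $n\ge n_0:=\lceil M_1/(k_1S)\rceil$, consecutive intervals overlap. The last one reaches $W$ if $M$ is large, because $X(s_{n_1})\ge-CW$. Since $X(s_{n_0})\le X(s_*)+n_0M_1$, we may take $Z=X(s_*)-M_1$. ∎

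## 4. Dynamics of a single stripe

Let $\Lambda=\ln(1/\gamma)=L/8$ and $0<a\le b\le2$. We say that there is an *$(a,b)$-stripe at $x_0$* if $|x-x_0|\le\gamma a/2$ is active and $\gamma b/2\le|x-x_0|\le\Lambda$ is resting. In that case $v(x)\ge\frac a3e^{-|x-x_0|}$ for all $x$.

By Lemma 3.2, sources beyond distance $\Lambda$ contribute at most $Ce^{-\Lambda}\gamma^{-1/3}$ to $v$ near $x_0$. Hence, for $|x-x_0|\le\gamma$,

$$
v(x)=(1+O(\gamma))\,Q+O(\gamma^{2/3}),\qquad Q=\frac1{2\gamma}\int_{|x'-x_0|\le\gamma b/2}u^2\,dx'+O(\gamma^7). \tag{4.1}
$$

Define

$$
Q^-(a,b)=\tfrac a2H(b)^2,\qquad Q^+(a,b)=\min\big\{\tfrac b2H(a)^2,\ 10b^{1/3}\big\}.
$$

Then $Q^-\le Q^+$ and $Q^\pm(m,m)=A(m)$.

**Lemma 4.1.** *Suppose that throughout $[t-\sqrt\varepsilon,t]$ there is an $(a,b)$-stripe on a material line $x_0$, with $v(\cdot,x_0)\le q<\frac12$. Then at time $t$,*

$$
Q^-(a,b)-o(1)\le v(t,x_0)\le Q^+(a,b)+o(1).
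$$

*Moreover, $u\le H(a)+o(1)$ for $|x-x_0|\le\gamma$, and $u\ge H(b)-o(1)$ for $|x-x_0|\le\gamma a/2-\sqrt\varepsilon$. These bounds are locally uniform in $(a,b,q)$.*

*Proof.* On the material line of each point $x$ with $|x-x_0|\le\gamma$, let $U^x$ solve $\varepsilon U'=f(U,v)$ with $U(t-\sqrt\varepsilon)=1$. After a bounded fast time, $U^x$ lies in a fixed compact subset of $(1,\infty)$.

The function $f(U,v)/U$ has negative $U$-derivative on $[1,2\sigma^{-2}]$. On compact subsets of $(1,\infty)$, this holds uniformly in $\gamma$. So the equation contracts differences of $\ln U$. By (3.1) and localization, during the second half of the time interval we have

$$
U^x=U^{x_0}+O(\gamma),\qquad u\le U^x+o_\varepsilon(1).
$$

We also have

$$
u=U^x+o_\varepsilon(1)\quad\text{on material lines whose $\tfrac12\sqrt\varepsilon$-neighbourhood stays active.} \tag{4.2}
$$

Write $U=U^{x_0}$. By (4.1), $\frac a2U^2-o(1)\le v(\cdot,x_0)\le\frac b2U^2+o(1)$. Substitution in the equation for $U$ gives

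$$
-1+\frac2{bU(1+U^2)}-o(1)\le\frac{\varepsilon U'}U\le-1+\frac2{aU(1+U^2)}+o(1).
$$

Thus $H(b)-o(1)\le U(t)\le H(a)+o(1)$. The remaining bound $10b^{1/3}$ comes from Lemma 3.2. ∎

A stripe is *sharp* if it contains an active interval such that all points within distance $\Lambda$ of $x_0$, outside an $o_\varepsilon(1)$-neighbourhood of that interval, are resting. We start stripes from the following condition at $(t_0,x_0)$.

**(B)** The interval $|x-x_0|\le\gamma a_0/2$ is active for some $a_0\in[\gamma^{8/3},\gamma]$, the set $\gamma^{6/5}\le|x-x_0|\le\Lambda+2$ is resting, and $v(t_0,x_0)\le\gamma^{1/20}$.

**Proposition 4.2.** *Assume (B). There is a path $x_0(t)$, $t\ge t_0$, which is material except for jumps of size $o(\gamma)$ at most once per unit time, with the following properties. They hold uniformly in the age $\theta=t-t_0\ge0$.*

(1) *There is an $(a,b)$-stripe at $x_0(t)$ with $a\ge a_0/2$ and $a,b=m(\theta)+o(1)$. Moreover $v(t,x_0(t))=\alpha(\theta)+o(1)$.*

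(2) *The stripe is sharp for $\theta\ge1/(3r)$.*

*Proof.* **Step 1: small ages.** Fix a small $\eta>0$, and let $x_0(t)$ be material. As long as $\theta\le\eta$ and $v(t,x_0)\le\frac15$, Lemma 3.1(1) gives an active interval with

$$
a=a_0/2+c(\tfrac14)\,\theta .
$$

Thus $v\ge C^{-1}\gamma a>q_0$ within distance $\Lambda+2$ of $x_0$.

By Lemma 3.1(2), the inner ends of the two resting intervals recede with relative speed at most $C\gamma a^{-1/2}$. This gives $b\le o(1)+C\theta^{1/2}$. Lemma 3.2 and (4.1) then give $v(t,x_0)\le C\eta^{1/6}<\frac15$. By continuity, these bounds hold up to age $\eta$. At ages close to $\eta$ we have an $(\eta/C_1,C_1\eta^{1/2})$-stripe, with $C_1$ independent of $\eta$.

The outer ends of the resting intervals cause no difficulty, here or later. They recede with relative speed at most $C\gamma^{1/2}a^{-1/2}$, whose integral over a unit time is $o(1)$. Meanwhile the tissue carries them away from $x_0$ at speed at least $r\Lambda$. So the resting zone always reaches distance $\Lambda+1$.

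**Step 2: finite times.** Let $(a,b)$ solve

$$
\dot a=ra+2c(Q^+(a,b)),\qquad \dot b=rb+2c(Q^-(a,b)) \tag{4.3}
$$

on a bounded interval $[t_1,t_2]$, with $0<a\le b<2$ and $Q^+<\frac12$. Suppose that during $[t_1-\sqrt\varepsilon,t_1]$ there is an $(a(t_1)-o(1),b(t_1)+o(1))$-stripe, with $v(\cdot,x_0)$ below a fixed $q<\frac12$. We claim that on $[t_1,t_2]$ there is an $(a-o(1),b+o(1))$-stripe, with $Q^--o(1)\le v(\cdot,x_0)\le Q^++o(1)$.

For a small fixed $d>0$, let $(a_d,b_d)$ start from $(a(t_1)-d,b(t_1)+d)$ and solve

$$
\dot a_d=ra_d+2c(Q^++d)-d,\qquad \dot b_d=rb_d+2c(Q^--d)+d,
$$

with $Q^\pm$ evaluated at $(a_d,b_d)$. As long as $Q^--d/2\le v(\cdot,x_0)\le Q^++d/2$, Lemma 3.1 preserves an $(a_d,b_d)$-stripe. Lemma 4.1 then improves $d/2$ to $o(1)$. By continuity the bounds hold up to $t_2$. Letting $d\to0$ proves the claim.

**Step 3: the singular initial condition.** Start (4.3) at age $\eta$ from $(\eta/C_1,C_1\eta^{1/2})$. The system is competitive, $(m,m)$ is a solution, and $m(\eta)\asymp\eta^{6/7}$. Hence $a\le m\le b$.

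We have $-mH'/H=(1+H^2)/(1+3H^2)\to\frac13$ as $m\to0$. Since $\frac12(1+\frac23)<\frac9{10}$, Lemma 2.3(1) gives a fixed $b_1\in(0,m_*)$ such that

$$
0<c(Q^+)\le c(Q^-)\le(b/a)^{9/10}c(Q^+)\qquad\text{for }b\le b_1 .
$$

Therefore $(e^{-r\theta}b)^{1/10}-(e^{-r\theta}a)^{1/10}$ is nonincreasing until $b=b_1$. Up to that time, $b-a\to0$ uniformly as $\eta\to0$. Afterwards the usual continuous dependence applies. Together with Steps 1 and 2, this proves (1) on every bounded range of ages.

**Step 4: sharpness.** Let $\mu$ solve $\dot\mu=\Psi(\mu)$ in a fixed compact set on which $c\circ A<0$. Suppose that during $[t-1,t]$ there is a $(\mu-o(1),\mu+o(1))$-stripe on a material line, with $v(\cdot,x_0)=A(\mu)+o(1)$. We show that it is sharp at time $t$.

Put $q=A(\mu(t))$ and fix a small $\theta_1>0$. During $[t-2\theta_1,t]$ we have $v=q+O(\theta_1)$ near the stripe. By Lemma 4.1, $u\le h(q)+O(\theta_1)$ there, and $u=h(q)+O(\theta_1)$ inside the active interval.

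Consider the right edge in fast variables, and reparametrize time so that the diffusion coefficient is one. Using slowly varying cutoffs, replace $u$ by $h(q)$ to the left of $x_0$ and by $0$ to the right of $x_0+\gamma$. The resulting function satisfies the inequalities of Lemma 3.3, with error $O(\theta_1)$ and initial time $t-\theta_1$. We have

$$
W=o(1)/\varepsilon,\qquad s_*\asymp\theta_1/\varepsilon .
$$

By a finite covering, $\theta_1$ can be chosen uniformly in $q$.

Apply that lemma with final time $t-\sqrt\varepsilon$. After a further bounded fast time, the region where $u\le1/(2h)$ has become resting, apart from a bounded fast distance at its end. By Lemma 3.1, the layer then widens by only $o_\varepsilon(1)$ before time $t$. The left edge is treated in the same way. By Lemma 2.3(2), this proves (2) on bounded ranges of ages.

**Step 5: all ages.** Fix a small $d>0$ and an age $\theta_2\ge1/(3r)+1$ with $m_*-m(\theta_2)<d/2$. At each age $\theta_2+n$, move $x_0$ to the midpoint of the sharp stripe, and call its width $\gamma\mu_n$. Apply Step 2 from $(\mu_n,\mu_n)$ for two units of time, and then Step 4. Since $\Psi'(m_*)<0$,

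$$
|\mu_{n+1}-m_*|\le(1-C^{-1})|\mu_n-m_*|+o(1).
$$

The error is uniform in $n$, because each step starts from a sharp stripe. By induction, the stripe stays sharp, $|\mu_n-m_*|\le d$, and each jump is $o(\gamma)$. As $d$ is arbitrary, the proposition follows. ∎

## 5. Insertion of new stripes

Let $x_1<x_2$ be the centres of adjacent stripes, of ages $\theta_1,\theta_2$, and let $\ell=x_2-x_1$. The gap is *quiet* if $[x_1+\gamma,x_2-\gamma]$ is resting. On this interval,

$$
v=V+\frac1\gamma\int_{x_1+\gamma}^{x_2-\gamma}G(x-x')u^2\,dx',\qquad V:=B_1e^{-(x-x_1)}+B_2e^{-(x_2-x)}. \tag{5.1}
$$

Here $B_1=\frac1{2\gamma}\int_{-\infty}^{x_1+\gamma}e^{x-x_1}u^2\,dx$, and $B_2$ is defined symmetrically. In a quiet gap, $0\le v-V\le4\gamma^7$. By (4.1) and Proposition 4.2,

$$
B_i=\alpha(\theta_i)+o(1).
$$

A nucleation will be completed within the time

$$
\Delta=\gamma^{5/2}.
$$

To confine it to one site, we need much finer control of $B_i$ on this time scale. Call a stripe *isolated* if $\gamma\le|x-x_i|\le0.46L$ is resting. In Lemma 5.1 and Proposition 5.2, $x_i$ denotes the material line through the centre at time $t_*$.

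**Lemma 5.1.** *Suppose that at time $t_*-\Delta$ the stripe at $x_i$ is isolated and has age at least $1/(3r)$. Then $B_i(t)=B_i(t_*)+O(\Delta)$ for $t_*\le t\le t_*+\Delta$.*

*Proof.* Within distance $0.46L+1$ of the stripe, $v\ge C^{-1}\gamma^{3.68}>q_0$. By Lemma 3.1(2), the set $\gamma\le|x-x_i|\le0.45L$ stays resting until $t_*+\Delta$. More distant sources contribute $O(\gamma^{-1/3}e^{-0.45L})=O(\gamma^3)$ to $B_i$ and to $v$ near the stripe.

The stripe is sharp at time $t_*-\Delta$. By Lemma 3.1, there is a material interval $P$ whose $\gamma\Delta$-neighbourhood stays active until $t_*+\Delta$, while all non-resting points of the stripe stay within $C\gamma\Delta$ of $P$. Its length is $\gamma(m+o(1))$, where $m=m(\theta_i)$.

Label the points of $P$ by their positions $y$ at time $t_*$. Let $U(t,y)$ solve $\varepsilon U_t=f(U,v)$ with $U(t_*-\Delta,y)=1$. For $t\ge t_*-\Delta/2$, the proof of Lemma 4.1 shows that $u\le C$ on the stripe. It also shows that $u=U+o_\varepsilon(1)$ and $U=H(m)+o(1)$ on $P$. Therefore

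$$
v(t,y)=\frac1\gamma\int_PG(y-y')U(t,y')^2\,dy'+O(\Delta),\qquad y\in P .
$$

Fix $\theta\in[0,\Delta]$. Put $w=U(t+\theta,\cdot)-U(t,\cdot)$, and let $\bar w$ be its mean over $P$. For $t_*-\Delta/2\le t\le t_*$,

$$
\varepsilon w_t=-k_1w-k_2\bar w+o(1)\|w\|_\infty+O(\Delta).
$$

Here $k_1=-\partial_uf_0$ and $k_2=-mH\,\partial_vf_0$ are evaluated at $(H(m),A(m))$. Both are positive and bounded away from zero. The linear part acts as $-k_1$ on functions of mean zero and as $-k_1-k_2$ on constants, so it is exponentially stable in $L^\infty(P)$. Variation of constants gives $\|w(t_*)\|_\infty=O(\Delta)$. Inserting this in the definition of $B_i$ proves the lemma. ∎

**Proposition 5.2.** *Suppose that both stripes satisfy the hypotheses of Lemma 5.1. Suppose that at time $t_*$ the gap is quiet, $\ell=L+O(1)$, and the minimum of $v$ in the gap is $q_0$. Let $x_0(t)$ be the material line with*

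$$
x_0(t_*)=\frac{x_1+x_2}2+\frac12\ln\frac{B_1}{B_2},
$$

*and let $Z=\{|x-x_0|\le\frac12\gamma^{6/5}\}$. During $[t_*,t_*+\Delta]$, the gap is resting outside $Z$ and the local production at $x_0$ is $O(\gamma^{1/15})$. At time $t_*+\Delta$, condition (B) holds at a point of $Z$.*

*Proof.* **Step 1: confinement.** At time $t_*$, the two terms of $V$ are equal at $x_0$, and their sum is $4\sigma(1+O(\gamma^3))$. The distances $|x_0-x_i|=L/2+O(1)$ grow at rate $r$. By Lemma 5.1,

$$
V(t,x)=4\sigma\cosh(x-x_0)\Big(1-\frac{rL}2(t-t_*)+O(\Delta)\Big). \tag{5.2}
$$

Since $L\Delta\ll\gamma^{12/5}$, we have $v\ge V\ge q_0$ in the gap for $|x-x_0|\ge\frac14\gamma^{6/5}$. By Lemma 3.1(2), these two resting intervals recede by at most $3\gamma q_0^{-1/2}\Delta+o_\varepsilon(1)\le2\gamma^{3/2}$. Their ends near $x_1$ and $x_2$ are controlled by Proposition 4.2. So the gap is resting for $|x-x_0|\ge\frac13\gamma^{6/5}$.

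Let $Q$ be the local production at $x_0$. Then $Q(t_*)\le4\gamma^7$, and Lemma 3.2 gives $Q\le10\gamma^{1/15}$. On $Z$,

$$
v=V+(1+O(\gamma))Q+O(\gamma^7)=(1+o(1))(4\sigma+Q). \tag{5.3}
$$

**Step 2: the production must rise.** Suppose that $Q\le\sigma\Delta$ throughout $[t_*+\Delta/8,t_*+\Delta/4]$. Since $L\to\infty$, (5.2) and (5.3) give $v\le4\sigma(1-\Delta)$ on $|x-x_0|\le\gamma^2$ during that interval.

For such $v$, $f(\cdot,v)>0$ on $[0,1]$. Indeed, $f>(u-2\sigma)^2/(4\sigma)$ for $0<u\le\gamma^2$, and $f>u^2/(8\sigma)-u>0$ for $\gamma^2\le u\le1$. By localization, $|x-x_0|\le\gamma^2/2$ becomes active in a bounded fast time. Then $Q\ge\gamma/2$, a contradiction.

It follows that the maximum of $Q(t)\,(t_*+\Delta/2-t)$ on $[t_*,t_*+\Delta/2]$ is at least $\sigma\Delta^2/4$. It is attained at an interior time $t'$, and

$$
Q(t')\ge\sigma\Delta/2,\qquad Q'(t')\ge0,\qquad Q\le2Q(t')\ \text{ on }[t',t'+\sigma\Delta^2/8].
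$$

Put $q=4\sigma+Q(t')$. By (5.3), $v\ge q/2$ on $Z$ at time $t'$, and $v\le3q$ on $Z$ during $[t',t'+\sigma\Delta^2/8]$.

**Step 3: rising production forces a nucleus.** Fix a constant $K>1$. At time $t'$, divide $Z$ into cells of length between $\varepsilon\gamma$ and $2\varepsilon\gamma$. We claim that, for small $\gamma$, the mean of $u$ exceeds $Kq$ on some cell.

On the support of the cutoff outside $Z$, we have $u\le2\sigma$ and $v\ge4\sigma$, so $uf\le4\sigma^2$. Since $Q'(t')\ge0$, (3.3) gives

$$
\int_Z\Big(\varepsilon^2\gamma^2u_x^2+\frac{u^2}2\Big)dx\le\frac2q\int_Zu^3\,dx+C\sigma^2 .
$$

Suppose that the claim fails, and write $\langle\cdot\rangle$ for the mean over a cell. For every $d>0$ we have $\sup u^2\le d\langle u_z^2\rangle+C_d\langle u\rangle^2$ on the cell. Hence

$$
\frac2q\langle u^3\rangle\le2K\sup u^2\le\langle u_z^2\rangle+C_Kq^2 .
$$

Summing over the cells gives $Q(t')\le C_K\gamma^{1/5}q^2+C\gamma^7$. Since $q^2\le32\sigma^2+2Q(t')^2$ and $Q\le1$, we get $Q(t')\le C\gamma^7$. This contradicts $Q(t')\ge\frac12\gamma^{13/2}$ and proves the claim.

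**Step 4: the nucleus ignites.** The cell just found is not resting, so it meets $|x-x_0|\le\frac13\gamma^{6/5}$. Centre the fast variables on it.

The solution of $Y''-Y+Y^2=0$, $Y(0)=2$, $Y'(0)=0$ first vanishes at points $\pm R_0$. Let $Y_+$ be its restriction to $[-R_0,R_0]$, extended by zero. Since $f+E\ge-u$, we can choose the absolute constant $K$ so that $u\ge12q$ on $[-R_0,R_0]$ one unit of fast time later.

Because $12q\le1$, the function $6qY_+$ is a stationary subsolution of $U_s=U_{zz}+f_0(U,3q)$. As in [1], the solution starting from it increases to a positive steady state. By sliding, this state lies above every translate of $6qY_+$. It is thus at least $12q>1/h(3q)$ everywhere, and so equals $h(3q)>1$.

By localization, an active interval of any prescribed fast length appears in a bounded fast time. For fixed $\gamma$ this is uniform in $q\in[4\sigma,\frac1{12}]$. Since $v\le C\gamma^{1/15}$ on $Z$, Lemma 3.1(1) enlarges the interval to length at least $C^{-1}\gamma\Delta\ge\gamma^{11/3}$ by time $t_*+\Delta$. Condition (B) holds at its midpoint. ∎

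We can now describe the solution of the original system for all time.

**Theorem 5.3.** *Assume (J), (I) and (P), and let $(u,v)$ solve (1.1). There are birth times $t_j\ge0$, finitely many in each bounded interval, and non-crossing Lipschitz paths $x_j:[t_j,\infty)\to\Omega_t$ with $|\dot x_j-rx_j|\le\gamma$, such that the following hold. The paths with $t_j=0$ start at the points $y_j$.*

(1) *For all $t\ge1$, with $j$ ranging over the stripes born by time $t$,*

$$
\begin{aligned}
&u(t,x)\ge\tfrac12 &&\text{if } |x-x_j(t)|\le\tfrac\gamma2\big(m(t-t_j)-\delta\big)\text{ for some }j,\\
&u(t,x)\le3\sigma &&\text{if } |x-x_j(t)|\ge\tfrac\gamma2\big(m(t-t_j)+\delta\big)\text{ for all }j,
\end{aligned}
$$

*and*

$$
\Big|v(t,x)-\sum_j\alpha(t-t_j)\,e^{-|x-x_j(t)|}\Big|\le\delta .
$$

(2) *Every gap $(x_i,x_k)$ between adjacent stripes is divided, after a finite time, by the birth of exactly one stripe $x_j$. At time $t_j$, with $\alpha_i=\alpha(t_j-t_i)$ and $\alpha_k=\alpha(t_j-t_k)$, both ages exceed $1/(3r)$ and*

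$$
\Big|x_k-x_i-L-\ln\frac{\alpha_i\alpha_k}4\Big|\le\delta,\qquad
\Big|x_j-\frac{x_i+x_k}2-\frac12\ln\frac{\alpha_i}{\alpha_k}\Big|\le\delta . \tag{5.4}
$$

*Proof.* By Lemma 2.2 it suffices to treat (2.2). By (I), condition (B) holds at time $\sqrt\tau$ on the material line of each $y_j$, with $a_0=\gamma$. We construct the other stripes inductively.

A gap *opens* when the later of its two stripes satisfies (B). It is then quiet, and $\ell\le0.6L+1$. Its *critical time* $t_*$ is the first later time at which the minimum of $v$ in the gap is $q_0$. By (3.2), Proposition 4.2 and the maximum principle, the gap is quiet until $t_*$.

Either both ends of the gap are initial stripes, or one end already has age at least $1/(3r)$ when the gap opens. In both cases $B_1B_2\ge C^{-1}\gamma^{8/3}$. While $\ell\le0.65L$, we therefore have

$$
v\ge2\sqrt{B_1B_2}\,e^{-\ell/2}\ge C^{-1}\gamma^{4/3+2.6}>q_0 .
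$$

By the time $\ell=0.65L$, both ages exceed a positive constant, and $B_i\asymp1$ from then on. By (5.1), $t_*$ is finite and

$$
\ell(t_*)=L+\ln(B_1B_2/4)+o(1). \tag{5.5}
$$

In particular, $t_*$ comes at least $r^{-1}\ln\frac53-O(1/L)>1/(3r)+1$ after the gap opens.

Now take an undivided gap with the smallest critical time $t_*$. By the induction so far, at time $t_*-\Delta$ every non-resting point lies within $\gamma$ of a stripe already constructed. Consecutive centres are then at least $L/2-C$ apart. For gaps produced by division, this follows from (5.5) and the formula for $x_0$ in Proposition 5.2. For initial gaps, it follows from $e^{rt_*}\ge\frac53-O(1/L)$. So both ends of the chosen gap are isolated, and Proposition 5.2 applies.

Declare a stripe born at time $t_*$. From $t_*+\Delta$ on, its centre is given by Proposition 4.2; extend it back to $t_*$ along a material line. Two quiet gaps of length $L/2+O(1)$ open at $t_*+\Delta$, and the induction continues. It covers all times, since the lifetimes of gaps are bounded below.

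Finally, spread each jump of each centre over a unit time interval. This moves the centres by $o(\gamma)$ and gives $|\dot x_j-rx_j|\le\gamma$. Statement (1) follows from Propositions 4.2 and 5.2, from (4.1), and from $v=\gamma^{-1}G*u^2$. Statement (2) follows from (5.5) and the formula for $x_0$. ∎

**Remark 5.4.** The proof uses only (2.2), with an arbitrary error $E$. Hence Theorem 5.3 and the results of Section 6 persist under all sufficiently small $C^1$ perturbations of the kinetics. In particular, the exact relation $\sigma=\gamma^4$ is inessential.

## 6. Frequency doubling and loss of synchrony

The initial gaps have *generation* $0$, and a gap of generation $n$ divides into two of generation $n+1$. The *material length* of a gap $I$ is $\lambda_I=e^{-rt}|I|$. Theorem 5.3 gives

$$
\sum_I\lambda_I=|\Omega_0|,\qquad |\dot\lambda_I|\le C\gamma\lambda_I/L . \tag{6.1}
$$

By (5.4), a gap of positive generation is created with length $L/2+O(1)$ and divides at length $L+O(1)$. Its lifetime is thus $T+O(1/L)$.

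**Theorem 6.1.** *Assume (J), (I) and (P). Let the points $y_j$ be equally spaced at distance $\ell_0$, and put $\bar t=r^{-1}\ln(L/\ell_0)$. There is $C=C(r)$ such that, for $1\le n\le\delta L/C$,*

$$
N(t)=2^nN(0)\qquad\text{whenever}\quad \bar t+(n-1)T+\delta\le t\le\bar t+nT-\delta .
$$

*At these times, the ratio of any two gap lengths is at most $1+\delta$.*

*Proof.* By (5.4) and (6.1), every gap of generation $n$ has $\lambda_I=2^{-n}\ell_0\exp(O((n+1)/L))$. It therefore divides at time $\bar t+nT+O((n+1)/L)$. ∎

The *phase* of a gap is $\ln\lambda_I$ modulo $\ln2$. It determines when the gap divides, modulo $T$ and up to $O(1/L)$. Exact bisection would preserve it. The length-weighted distribution of phases has Fourier coefficients

$$
Z_\omega(t)=\frac1{|\Omega_0|}\sum_I\lambda_I(t)^{1+i\omega},\qquad \omega\in\frac{2\pi}{\ln2}\,\mathbb Z .
$$

For equal spacing, $|Z_\omega|=1$. Define

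$$
\beta_k=\ln\frac{\alpha(kT)}{\alpha(T)},\qquad \kappa=\frac1T\sum_{k\ge2}2^{-k}\beta_k^2 .
$$

The constant $\kappa$ depends only on $r$. It is positive, because $\alpha$ is strictly increasing.

**Theorem 6.2.** *Assume (J), (I) and (P). For all $t\ge0$ and all $\omega\in(2\pi/\ln2)\mathbb Z$ with $|\omega|\le1/\delta$,*

$$
\Big|Z_\omega(t)-Z_\omega(0)\exp\Big(-\kappa(\omega^2-i\omega)\frac t{L^2}\Big)\Big|\le\delta .
$$

*Proof.* Fix $\omega\ne0$, the case $\omega=0$ being trivial. Since the accuracy in Theorem 5.3 is arbitrary, the errors in (5.4) are $o(1)$.

**Step 1: types.** Give the initial stripes order $0$. A stripe dividing a gap of generation $n-1$ has order $n$. A gap of generation $n\ge1$ has ends of orders $n$ and $n'<n$, and we define its *type* to be $k=n-n'+1\ge2$. Its child next to the older end has type $k+1$. The other child has type $2$.

When the gap divides, its younger end has age $T+O(1/L)$. If $n>L$, its older end has age $kT(1+O(1/L))$. This is also true when $n'=0$, since the exceptional lifetime of generation $0$ contributes only $O(1)$. As $\alpha$ is continuous and has a limit at infinity, (5.4) shows that the two children have material lengths

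$$
\tfrac12\lambda_I(1\pm b),\qquad b=\frac{\beta_k+o(1)}L, \tag{6.2}
$$

uniformly in $k$. For $n\le L$ we use only $b=O(1/L)$.

**Step 2: a corrector.** We remove the dependence on the type by the usual Poisson equation for a Markov chain. Put

$$
\mathcal B=\sum_{k\ge2}2^{1-k}\beta_k^2=2\kappa T,\qquad \chi_k=\sum_{j\ge0}2^{-j}\big(\beta_{k+j}^2-\mathcal B\big).
$$

The sequence $\chi_k$ is bounded, $\chi_2=0$, and $\beta_k^2+\frac12\chi_{k+1}=\chi_k+\mathcal B$.

Let $p=1+i\omega$ and $g=\frac12p(p-1)=-\frac12(\omega^2-i\omega)$. Give a gap of type $k$ the weight

$$
w_I=\lambda_I^p\,\big(1+g\chi_k/L^2\big),
$$

with $\chi=0$ in generation $0$. We have $2^{-p}=\frac12$ and $\frac12[(1+b)^p+(1-b)^p]=1+gb^2+O(b^4)$. By (6.2), the children $I',I''$ of $I$ satisfy

$$
w_{I'}+w_{I''}=e^{g\mathcal B/L^2}w_I+o(L^{-2})\lambda_I . \tag{6.3}
$$

In generations $n\le L$, the error is $O(L^{-2})\lambda_I$ instead.

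**Step 3: summation.** Fix $S>0$ and any $t_0\ge0$. For $t_0\le t\le t_0+SL^2$, set

$$
\mathcal W(t)=\sum_Iw_I\,e^{-g\mathcal Bn_I/L^2},
$$

where $n_I$ counts the divisions in the ancestry of $I$ since time $t_0$. Then $n_I=(t-t_0)/T+O_S(L)$, and the exponential factors are bounded in terms of $S$ and $\omega$.

The gaps that divide in a unit time interval have total material length $O(|\Omega_0|)$. Generations $n\le L$ have disappeared by time $CL$. By (6.3), the jumps of $\mathcal W$ therefore add up to at most

$$
C_S\big(L^2\,o(L^{-2})+L\cdot L^{-2}\big)|\Omega_0|=o(1)|\Omega_0| .
$$

By (6.1), its continuous variation is $O_S(\gamma L)|\Omega_0|$. Thus $\mathcal W(t)=\mathcal W(t_0)+o(1)|\Omega_0|$, which means that

$$
Z_\omega(t)=Z_\omega(t_0)\,e^{-\kappa(\omega^2-i\omega)(t-t_0)/L^2}+o(1),
$$

uniformly in $t_0$.

For $t\le SL^2$, take $t_0=0$. For $t>SL^2$, take $t_0=t-SL^2$; both terms in the theorem then have modulus at most $e^{-\kappa\omega^2S}+o(1)$. Choosing first $S$ large and then $\gamma$ small completes the proof. ∎

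For equally spaced data, Theorem 6.2 shows that nearly all gaps remain in phase while $t\ll L^2$. On longer time scales, the spacing statistics forget the initial pattern.

**Corollary 6.3.** *Assume (J), (I) and (P). There is $S=S(r,\delta)$ such that, for all $t\ge SL^2$,*

$$
\Big|\frac{N(t)\,L\ln2}{|\Omega_t|}-1\Big|\le\delta,\qquad
\sup_{1/2\le\zeta\le1}\Big|\frac{\#\{I:|I|\le\zeta L\}}{N(t)}-\Big(2-\frac1\zeta\Big)\Big|\le\delta .
$$

*In particular, for small $\delta$, no solution satisfying (I) sustains synchronized frequency doubling.*

*Proof.* Apply Theorem 6.2 with a smaller accuracy. For large $S$, any prescribed finite number of the coefficients $Z_\omega(t)$, $\omega\ne0$, are as small as we wish. By Weyl's criterion, the length-weighted distribution of $\ln(|I|/L)$ modulo $\ln2$ is close to uniform.

At these times $\zeta=|I|/L$ lies in $[\frac12-O(1/L),1+O(1/L)]$. Its length-weighted distribution is therefore weakly close to $d\zeta/(\zeta\ln2)$ on $[\frac12,1]$. Dividing by the length $\zeta L$, the number of gaps per unit length of tissue is distributed approximately as $d\zeta/(\zeta^2L\ln2)$. Both estimates follow, since $\int_{1/2}^\zeta s^{-2}\,ds=2-1/\zeta$. ∎

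**Remark 6.4.** The proof of Lemma 2.3 gives $\kappa\le Ce^{-1/(Cr)}$. Under slow growth the cascade therefore stays coherent for a very long time, and the breakdown would be invisible in a simulation covering only a few doublings.
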